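\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\D{\mathcal D}
\def\C{\mathscr C}
\def\Sys{\mathcal S}
\def\Tr{\mathcal T}
\def\del{\mathsf{del}}
\def\aux{\mathsf{aux}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cut}{cut}

\begin{document}

\title[The space of components of a fractal cube]{Fractal cubes with a prescribed space of connected components}
\author{Claude}
\date{Autonomous unpublished manuscript}

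\begin{abstract}
A fractal square has either finitely or uncountably many connected components. We show that this alternative fails for fractal cubes in $\R^n$, $n\geqslant3$, and we determine all the ways in which it fails. A countably infinite compact metrizable space is the space of components of such a fractal cube if and only if its Cantor--Bendixson rank is a computable successor ordinal. We also prove that, up to adding one fixed space, the spaces of components of fractal cubes are exactly the Stone spaces of computable Boolean algebras. Having countably many components turns out to be a $\Pi^1_1$-complete property of the digit set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and notation}
\text{ }

One would like to read off the connected components of a self-similar set from the maps that define it. Hata \cite{Hata} characterized connectedness by a finite graph. Luo, Rao and Xiong \cite{LRX} proved that a self-similar set is locally connected exactly when it has finitely many components. Much less is known about how infinitely many components can be arranged.

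Let $N\geqslant2$ and $\varnothing\neq\D\subset\{0,\ldots,N-1\}^n$, and put $\varphi_d(x)=(x+d)/N$. The \emph{fractal cube} with digit set $\D$ is
\[
F=F(N,\D)=\bigcap_{k\geqslant0}Q_k,\qquad Q_0=[0,1]^n,\quad Q_{k+1}=\bigcup_{d\in\D}\varphi_d(Q_k).
\]
For $n=2$ it is called a \emph{fractal square}. For a compact set $K$, we write $\C(K)$ for the set of its connected components, \emph{with the quotient topology}. This space is compact, metrizable and totally disconnected.

The planar case is well understood. Lau, Luo and Rao \cite{LLR} classified fractal squares by the shape of their components. Xiao \cite{Xiao} characterized those with finitely many components, and proved that all others have uncountably many. This dichotomy is the starting point of the finer classifications in \cite{CKLY} and in the survey \cite{LR}. Its proof arranges the components from left to right, which is impossible in space. In higher dimensions, Huang and Rao \cite{HR} proved a dimension drop for fractal cubes having a one-point component. There are also examples in $\R^3$ with a component that is not locally connected \cite{LRX}, and with a Cantor set of non-planar components \cite{DT}. If unequal contraction ratios are allowed, countably many components occur already on the line \cite[Section 5]{LRX}. This leaves the following problem.

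\begin{question}\label{q:main}
Can the set of components of a fractal cube be countably infinite? More generally, which spaces occur as $\C(F)$?
\end{question}

We answer the first part affirmatively. We answer the second part completely for countable spaces, and up to one fixed summand in general.

\subsection{Statement of results}
\text{ }

Let $X'$ be the set of non-isolated points of a space $X$, and let $X^{(\alpha)}$ be the transfinite iterates of this operation. If $X$ is non-empty, countable, compact and metrizable, then $X^{(\alpha)}$ is finite and non-empty for exactly one ordinal $\alpha$, the \emph{rank} of $X$. The rank and the number $m=\#X^{(\alpha)}$ determine $X$ up to homeomorphism \cite{MS}. For $\alpha\geqslant1$, $X$ is the ordinal space $\omega^\alpha m+1$. An ordinal is \emph{computable} if it is the order type of a decidable well-ordering of a decidable subset of $\N=\{0,1,\ldots\}$.

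\begin{theorem}\label{thm:countable}
Let $n\geqslant3$, and let $X$ be a countably infinite compact metrizable space. Then $X$ is homeomorphic to $\C(F)$ for some fractal cube $F\subset\R^n$ if and only if the rank of $X$ is a computable successor ordinal.
\end{theorem}

Thus $\omega+1$, $\omega^5\cdot7+1$ and $\omega^{\omega+1}+1$ occur, while $\omega^\omega+1$ does not. By Xiao's dichotomy, the bound $n\geqslant3$ is optimal.

A \emph{computable Stone space} is a space homeomorphic to the set $[\Tr]$ of infinite branches of a non-empty decidable tree $\Tr\subset\{0,1\}^*$ without leaves. These are the Stone spaces of computable Boolean algebras; see \cite{BHM}. Let $\Pi$ be the union of the middle-third Cantor set and the midpoints of its gaps.

\begin{theorem}\label{thm:local}
Let $n\geqslant3$. For a non-empty compact metrizable space $Z$, the following are equivalent.
\begin{enumerate}[\rm(1)]
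\item $Z$ is a computable Stone space.
\item The disjoint union $Z\sqcup\Pi$ is homeomorphic to $\C(F)$ for a fractal cube $F\subset\R^n$.
\item $Z$ is homeomorphic to $\C(U)$ for a clopen subset $U$ of a fractal cube in $\R^n$.
\end{enumerate}
\end{theorem}

So self-similarity places no restriction on the local arrangement of the components, apart from computability. We deduce Theorem~\ref{thm:countable} from a third realization result. An \emph{effective subshift} is the set of one-sided sequences over a finite alphabet that avoid a computably enumerable list of words.

\begin{theorem}\label{thm:shift}
For every non-empty effective subshift $Y$ there is a fractal cube $F\subset\R^3$ such that $\C(F)''$ is homeomorphic to $Y$. Its digit set can be computed from an algorithm listing the forbidden words.
\end{theorem}

\begin{coro}\label{cor:pi}
For $n\geqslant3$, the set of pairs $(N,\D)$ for which $F(N,\D)\subset\R^n$ has at most countably many components is $\Pi^1_1$-complete.
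\end{coro}

In other words, recognizing countability is as hard as recognizing well-orderings. No arithmetical condition on the sequence $(Q_k)$ characterizes it.

The necessary conditions in these theorems follow quickly from results of Kreisel and Nowak, so the work lies in the constructions. We first show that a class of symbolic gluing rules can be realized by digit sets in $\R^3$. We then make these rules carry out a computation. All possible contents of the memory are present in the fractal at once, and this causes two difficulties. The memory must not create a Cantor set of components, so we store it in isolated components. Meaningless memory contents must not join components that should stay apart, so we make the computation restart itself.

Some ingredients have precedents. Bandt and Keller \cite{BK} and Bandt \cite{Bandt} describe self-similar sets as quotients of sequence spaces. Drozdov and Tetenov \cite{DT} use two disjoint networks of cubes to carry a Cantor set of components, and our digit sets develop this idea. Jolivet and Kari \cite{JK} encode computations in graph-directed self-affine sets, for other purposes. The ranks of countable effective subshifts are studied in \cite{CDTW}. The padding arguments and the use of descending sequences below are standard in computability theory.

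Section 2 proves the necessary conditions. Section 3 realizes gluing systems by fractal cubes, and Section 4 builds the gluing system of a machine. Theorems~\ref{thm:countable} and~\ref{thm:shift} and Corollary~\ref{cor:pi} are proved in Section 5, and Theorem~\ref{thm:local} in Section 6. Section 7 describes what remains open. Since $F\times\{0\}$ is a fractal cube whenever $F$ is, all constructions are made in $\R^3$.

\section{Restrictions on the space of components}

We use two known results.

\begin{fact}[Kreisel \cite{Kreisel}; see also \cite{CCSSW}]\label{fact:K}
The rank of a countable computable Stone space is a computable ordinal.
\end{fact}

\begin{fact}[Nowak \cite{Nowak}; in this form, \cite{BNS}]\label{fact:N}
Let a countable compact metrizable space $X$ be the union of its images under finitely many continuous self-maps. Suppose that for each open cover of $X$ there is a $k$ such that every composition of $k$ of these maps sends $X$ into one member of the cover. Then the rank of $X$ is not a limit ordinal.
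\end{fact}

\begin{prop}\label{prop:necessary}
Let $F$ be a fractal cube in any dimension. Then $\C(U)$ is a computable Stone space for every non-empty clopen $U\subset F$. If $\C(F)$ is countably infinite, its rank is a computable successor ordinal.
\end{prop}

\begin{proof}
The components of the sets $Q_k$ form a tree under inclusion. Its levels are finite and can be computed. It has no leaves, because every cube of $Q_k$ meets $Q_{k+1}$. A decreasing sequence of continua has connected intersection, so the branches of this tree correspond bijectively to the components of $F$. Each component of $Q_k$ meets $F$ in a clopen set. Hence this bijection is continuous on $\C(F)$, and therefore a homeomorphism. The space $\C(U)$ corresponds to the branches through finitely many vertices of some level. Recoding each branching in binary proves the first assertion.

Each $\varphi_d$ induces a continuous self-map of $\C(F)$, and the images of these maps cover $\C(F)$. The set $\varphi_{d_1}\circ\cdots\circ\varphi_{d_k}(F)$ lies in a single component of $Q_k$. So Facts~\ref{fact:K} and~\ref{fact:N} apply. Finally, an infinite space has non-zero rank.
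\end{proof}

\section{Gluing systems and their digit sets}

For a finite alphabet $B$, let $B^*$ and $B^\infty$ be the sets of finite words and of infinite sequences. The empty word is $\varepsilon$, and $y|_k$ is the prefix of $y$ of length $k$.

\begin{de}
A \emph{gluing system} $\Sys$ consists of a finite alphabet $B$ and sets $L_q,P_q\subset B\times B$, $1\leqslant q\leqslant4$. A \emph{$q$-link} joins the sequences $ubv$ and $ub'v'$ whenever
\[
u\in B^*,\qquad (b,b')\in L_q,\qquad (v_i,v_i')\in P_q\ \text{ for all }i.
\]
Let $\sim$ be the equivalence relation on $B^\infty$ generated by the links. A function is \emph{invariant} if it is constant on the classes of $\sim$. Write $v\approx v'$ if $f(v)=f(v')$ for every continuous invariant function $f$ from $B^\infty$ to a finite set. The \emph{space of $\Sys$} is $X(\Sys)=B^\infty/{\approx}$.
\end{de}

The relation $\approx$ is closed, and $X(\Sys)$ is compact, metrizable and totally disconnected. Note that $v\sim v'$ implies $uv\sim uv'$.

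\begin{prop}\label{prop:realize}
From a gluing system $\Sys$ one can compute $N$ and $\D\subset\{0,\ldots,N-1\}^3$ such that $\C(F(N,\D))$ is homeomorphic to $X(\Sys)$.
\end{prop}

\begin{exa}
Take $B=\{0,1\}$, $L_1=\{(1,1)\}$ and $P_1=B\times\{1\}$, with the other sets empty. The classes of $\sim$ are the cylinders $0^k1B^\infty$ and the point $0^\infty$. So $X(\Sys)$ is a convergent sequence with its limit, and Proposition~\ref{prop:realize} already answers the first part of Question~\ref{q:main}.
\end{exa}

Call the non-zero vectors of $\{-1,0,1\}^3$ \emph{directions}. There are three kinds:
\begin{itemize}
\item \emph{straight} directions, which are horizontal (last coordinate $0$) or equal to $(0,0,\pm1)$;
\item \emph{slanted} directions $\pm\eta_q$, where $\eta_q=(h_q,1)$ and $h_1,\ldots,h_4$ are the vectors $(\pm1,0)$, $(0,\pm1)$;
\item \emph{corner} directions $(\pm1,\pm1,\pm1)$.
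\end{itemize}
A pair of digits $(d,d')$ is \emph{inner} for a direction $e$ if $d'-d=e$, and \emph{outer} for $e$ if $d'-d=-(N-1)e$.

\begin{lemma}\label{lem:digits}
One can compute $N$, $\D$ and a surjection $\tau:\D\to B$, called the type, with the following properties.
\begin{enumerate}[\rm(D1)]
\item $\D\cap\{0,N-1\}^3=\varnothing$.
\item If $d'-d$ is congruent modulo $N$ to a straight direction, then $\tau(d)=\tau(d')$. If it is congruent to $\eta_q$, then $(d,d')$ is either inner for $\eta_q$ with its pair of types in $L_q$, or outer for $\eta_q$ with its pair of types in $P_q$.
\item Each element of $L_q$ is the pair of types of an inner pair for $\eta_q$. Each element of $P_q$ is the pair of types of an outer pair for $\eta_q$. Each straight direction has outer pairs of all types $(b,b)$.
\item Any two digits of the same type are joined by a chain of inner pairs for straight directions.
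\end{enumerate}
\end{lemma}

\begin{proof}
Write $B=\{1,\ldots,\ell\}$, put $H=2\ell+2$, and let $N\geqslant4\ell+6$ be large. The digit set will consist of vertical rods and horizontal plates.

For each $b\in B$, and for each element of each $L_q$ and each $P_q$, choose a \emph{site} $p\in\{0,\ldots,N-1\}^2$. In the maximum distance on $(\Z/N)^2$, we require the sites to be at least $10$ from each other and from the origin. A site for an element of $P_q$ lies on the side of the square for which $p-(N-1)h_q$ is also in the square. The other sites are at least $10$ from the sides. This is possible for large $N$. Place the following rods.
\begin{itemize}
\item For $b\in B$: a rod of type $b$ over $p$, with heights $0,\ldots,N-1$.
\item For $(b,b')\in L_q$: a rod of type $b$ over $p$, with heights $2b,\ldots,H$, and a rod of type $b'$ over $p+h_q$, with heights $H+1,\ldots,N-1-2b'$.
\item For $(b,b')\in P_q$: a rod of type $b$ over $p$, with heights $N-1-2b,\ldots,N-1$, and a rod of type $b'$ over $p-(N-1)h_q$, with heights $0,\ldots,2b'$.
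\end{itemize}
For each $b$, place two plates of type $b$, at the heights $2b$ and $N-1-2b$. A plate is the whole square $\{0,\ldots,N-1\}^2$ at its height, with holes made as follows. Wherever a rod has a point at this height, remove from the plate that point and its eight horizontal neighbours modulo $N$. If the rod and the plate have the same type, put back the four diagonal neighbours.

Property (D1) is clear. For (D2), consider two digits whose difference is congruent to a direction. If both belong to plates, they belong to the same plate, and the direction is horizontal. If both belong to the same rod, the direction is vertical. If they belong to different rods, they are the facing ends of the two rods of one site, and form the prescribed inner or outer pair for $\eta_q$. Finally, suppose that one belongs to a rod and the other to a plate. No rod ends at distance exactly $1$ from the height of a plate, so this rod has a point at the height of this plate. The digit of the plate is then one of the diagonal neighbours that were put back. The types agree, and the direction is horizontal or a corner direction. This proves (D2).

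The two rods of each site give the slanted pairs in (D3). The rods of full height and the corners of the plates give the straight ones.

The holes are far apart, so each plate is connected by inner horizontal pairs. Each rod is attached to a plate of its own type through a diagonal neighbour inside the square. The rod of full height joins the two plates of its type. This proves (D4).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
Take $\D$ from Lemma~\ref{lem:digits}. The maps $\tau:\D^\infty\to B^\infty$ and $\pi:\D^\infty\to F$, where $\pi(\mathbf d)=\sum_i N^{-i}d_i$, are quotient maps. Two points of $F$ lie in the same component if and only if no continuous function to a finite set separates them. It therefore suffices to prove the following claim: \emph{a continuous function $f$ from $\D^\infty$ to a finite set factors through $\pi$ if and only if $f=f_0\circ\tau$ with $f_0$ invariant.}

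Suppose that $f$ factors through $\pi$. If $(d,d')$ is inner for $e$ and all $(d_j,d_j')$ are outer for $e$, then
\begin{equation}\label{eq:carry}
\pi(u\,d\,d_1d_2\cdots)=\pi(u\,d'\,d_1'd_2'\cdots),\qquad u\in\D^*.
\end{equation}
We show by downward induction on $i$ that $f$ depends on the digits after position $i$ only through their types. This holds for large $i$ by continuity. Assume it for $i$, and let $(d,d')$ be inner for a straight direction $e$. By (D3), we can choose outer pairs for $e$ with any prescribed sequence of types. So \eqref{eq:carry} shows that replacing $d$ by $d'$ at position $i$ never changes $f$. By (D4), the assertion holds for $i-1$. Hence $f=f_0\circ\tau$. Applying (D3) and \eqref{eq:carry} with $e=\eta_q$ shows that $f_0$ is invariant.

For the converse, let $\pi(\mathbf d)=\pi(\mathbf d')$, and let $\mathbf d$ and $\mathbf d'$ first differ at position $k$. We must show that $\tau(\mathbf d)\sim\tau(\mathbf d')$. Put
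\[
e_i=\sum_{j\leqslant i}N^{i-j}(d_j'-d_j)=\sum_{j>i}N^{i-j}(d_j-d_j').
\]
Then $e_i\in\{-1,0,1\}^3$, $e_{k-1}=0\neq e_k$, and $d_i'-d_i=e_i-Ne_{i-1}$. The last equation forces each non-zero coordinate of $e_{i-1}$ to reappear in $e_i$ with the same sign. So $e_i$ is a direction for all $i\geqslant k$. It is not a corner direction, since otherwise $d_{i+1}\in\{0,N-1\}^3$, contrary to (D1).

If all these directions are straight, then $\tau(\mathbf d)=\tau(\mathbf d')$ by (D2). Otherwise, after possibly exchanging $\mathbf d$ and $\mathbf d'$, some $e_i$ equals $\eta_q$. All later $e_j$ then equal $\eta_q$, since corner directions are excluded. By (D2), $e_{i-1}$ is $0$ or $\eta_q$. Going backwards, we find $e_j=\eta_q$ for all $j\geqslant k$. Thus $(d_k,d_k')$ is inner and all later pairs are outer for $\eta_q$. By (D2), a $q$-link joins $\tau(\mathbf d)$ and $\tau(\mathbf d')$.
\end{proof}

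\section{The gluing system of a machine}

\subsection{Machines}
\text{ }

Fix a finite alphabet $A$ of \emph{labels}. We regard $A^*$ as a tree, in which a non-empty word $w$ is adjacent to the word $w^-$ obtained by deleting its last letter. Distances between words are measured in this tree. A \emph{program} is a map $g:A^*\to A^*$, computable in linear space, that moves every word by distance at most $1$. Two words lie in the same \emph{grand orbit} of $g$ if their forward orbits meet.

\begin{de}
A \emph{machine} consists of
\begin{itemize}
\item a finite set $\Sigma$ of \emph{cells}, with a surjective label map $\lambda:\Sigma\to A$;
\item a set of \emph{states} $S=\Z/M$, where $M\geqslant2$;
\item a map $\delta:\Sigma\times S\to\Sigma\times S$ that preserves the label of the cell;
\item a set $S_+\subset S$ of \emph{growing} states, and a pair $(b_s,s^+)\in\Sigma\times S$ for each $s\in S_+$.
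\end{itemize}
A \emph{configuration} is a pair $(x,s)\in\Sigma^*\times S$, and its label is $\lambda(x)\in A^*$. For a cell $b$, put $\tilde b\cdot(x,s)=(b'x,s')$, where $(b',s')=\delta(b,s)$. For $x=x_1\cdots x_k$ define
\begin{equation}\label{eq:T}
T(x,s)=\begin{cases}
\tilde x_1\cdots\tilde x_k\cdot(\varepsilon,s),& s\notin S_+,\\
\tilde x_1\cdots\tilde x_k\cdot(b_s,s^+),& s\in S_+.
\end{cases}
\end{equation}
For $J\subset S\times S$, let $G_J$ be the undirected graph on the configurations that joins $(x,r)$ to $T(x,s)$ whenever $(r,s)\in J$.
\end{de}

Thus $T$ is one pass of a finite automaton over $x$ from right to left, possibly after appending a cell. The point of the next lemma is that it controls \emph{all} configurations, including those that occur in no correct computation.

\begin{lemma}\label{lem:machine}
Let $I\subset A$, and let $g_a$, $a\in I$, be programs. There are a machine, a state $\iota$, sets $J_a\subset S\times S$ and maps $\kappa_a:\Sigma^*\times S\to A^*$ such that:
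\begin{enumerate}[\rm(1)]
\item $\kappa_a(x,s)$ is at distance at most $1$ from $\lambda(x)$, and $\kappa_a(x,\iota)=\lambda(x)$;
\item configurations $\xi,\xi'$ are connected in $G_{J_a}$ if and only if $\kappa_a(\xi)$ and $\kappa_a(\xi')$ lie in the same grand orbit of $g_a$.
\end{enumerate}
The machine and the sets $J_a$ can be computed from linear bounded automata for the programs.
\end{lemma}

\begin{proof}
For each $a$, fix a deterministic linear bounded automaton with a read-only input track and a work track. On a non-empty input $w$, it halts with the instruction that turns $w$ into $g_a(w)$: \emph{keep}, \emph{delete}, or \emph{append} a specified label. A cell will be a triple consisting of a label, a work symbol and a digit in $\{0,\ldots,K-1\}$.

Given a map $j_a:S\to S$, consider the move $\theta_a(x,r)=T(x,j_a(r))$. It is a pass whose initial state depends on the final state of the previous pass. Such passes simulate a linear bounded automaton in the usual way. The position of the automaton is marked on the work track, or recorded in the state when it is on an end marker. A step to the left takes one pass. For a step to the right, a second mark is put at the right end and moved left, pass by pass, until it is found to be adjacent to the first.

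Let $\iota$ and $\del$ be non-growing states that satisfy $\delta(b,s)=(b,s)$ for all $b$. Using separate states for the different simulations, we choose $\delta$ and $j_a$ so that the moves are as follows.
\begin{enumerate}[(i)]
\item From the state $\iota$, one pass resets all work symbols and sets all digits to $0$. If this pass meets no cell, the instruction for $g_a(\varepsilon)$ is issued. Otherwise the simulation starts.
\item Each simulation pass also adds $1$ to the base $K$ number formed by the digits. If a carry leaves the left end, the simulation is abandoned and \emph{keep} is issued.
\item \emph{Keep} is executed by the pass $T(x,\iota)=(x,\iota)$. \emph{Append} is executed by a growing state $s$ with $s^+=\iota$ and with $b_s$ of the required label. \emph{Delete} is started by the pass $T(x,\del)=(x,\del)$.
\item For every remaining state $r\neq\del$, we put $j_a(r)=\iota$.
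\end{enumerate}
A simulation started by (i) on a word of length $k\geqslant1$ halts, so it never repeats a pair consisting of work track and state. It therefore uses at most $C^k$ passes, where $C$ does not depend on $K$. We take $K>C$. Then such a simulation is never abandoned.

It remains to complete the deletion. For each cell $b$, add a growing state $s_b$ that appends $b$ and has $s_b^+=\del$. Add also a non-growing state $\aux$ with $\delta(b,\aux)=(b,\del)$ for all $b$. These new states fall under (iv). In the state $\del$, define instead
\[
\theta_a(xb,\del)=(x,\iota),\qquad \theta_a(\varepsilon,\del)=(\varepsilon,\aux),
\]
and put
\[
J_a=\{(r,j_a(r)):r\neq\del\}\cup\{(\iota,s_b):b\in\Sigma\}\cup\{(\del,\aux)\}.
\]
We have $T(x,s_b)=(xb,\del)$, and $T(x,\aux)=(x,\del)$ for $x\neq\varepsilon$. Hence, apart from loops, the edges of $G_{J_a}$ are exactly the pairs $\{\xi,\theta_a\xi\}$. So two configurations are connected if and only if their forward orbits under $\theta_a$ meet.

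Every orbit reaches the state $\iota$, since the counter in (ii) cannot increase forever. The label changes only on entering $\iota$, and then by distance $1$. Let $\kappa_a(\xi)$ be the label of the first configuration with state $\iota$ among $\xi,\theta_a\xi,\ldots$. Then (1) holds. If $\xi$ has state $\iota$ and label $w$, then $\theta_a\xi$ depends only on $w$, and the next configuration with state $\iota$ has label $g_a(w)$. This gives (2).
\end{proof}

\subsection{The gluing system}
\text{ }

Take a machine from Lemma~\ref{lem:machine}. We use three kinds of \emph{main letters}, each letter having a label in $A$:
\begin{itemize}
\item the cells $b\in\Sigma$;
\item two \emph{gates} $c_a,\bar c_a$ of label $a$, for each $a\in I$;
\item finitely many \emph{switches}. A switch $\mu$ has a table, which assigns to each state $s$ a pair $\mu(s)=(\beta,s')$. Here $s'$ is a state, and $\beta$ is a cell or a gate $c_a$ with the same label as $\mu$.
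\end{itemize}
The switches always include the letters $\tilde b$, $b\in\Sigma$, with tables $\delta(b,\cdot)$. The alphabet $B$ consists of the letters $\beta[j]$, where $\beta$ is a main letter and $j\in S$, together with the \emph{terminals} $t_s$ ($s\in S$) and $p_s$ ($s\in S_+$). We identify $\beta[0]$ with $\beta$. With $\mathrm{Id}=\{(b,b):b\in\Sigma\}$, the gluing system $\Sys$ is given by
\begin{align*}
L_1&=\{(t,t):t\text{ a terminal}\}\cup\{(p_s,b_s[s^+]):s\in S_+\},\\
P_1&=B\times\{t_0\},\\[2pt]
L_2&=\{(\beta[j+1],\beta[j]):\beta\text{ a main letter},\ j\in S\},\\
P_2&=\mathrm{Id}\cup\{(t_s,t_{s+1}):s\in S\},\\[2pt]
L_3&=\{(\mu[s],\beta[s']):\mu(s)=(\beta,s')\}\cup\{(c_a[r],\bar c_a[s]):a\in I,\ (r,s)\in J_a\},\\
P_3&=\mathrm{Id}\cup\{(t_0,t_0)\},\\[2pt]
L_4&=\{(\bar c_a,c_a):a\in I\},\\
P_4&=\{(b,\tilde b):b\in\Sigma\}\cup\{(t_s,t_s):s\notin S_+\}\cup\{(t_s,p_s):s\in S_+\}.
\end{align*}
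Informally, the word $xt_s$ represents the configuration $(x,s)$. The four kinds of links forget what follows a terminal, shift the state, test whether the state is $0$, and perform a pass.

A sequence is \emph{terminating} if it contains a terminal, and \emph{endless} otherwise. The \emph{head} of a terminating sequence is its prefix ending with the first terminal. By the $1$-links, sequences with the same head are equivalent under $\sim$, so we often write a head in place of a sequence. Put $\lambda(\beta[j])=\lambda(\beta)$, $\lambda(t_s)=\varepsilon$ and $\lambda(p_s)=\lambda(b_s)$. The \emph{label} $\lambda(v)$ of an endless sequence $v$ is the sequence of labels of its letters. The label of a terminating sequence is the label of its head.

We now give each head, and hence each terminating sequence, a \emph{value}. A value is either a configuration or a triple $\langle u,a,O\rangle$, where $u$ is a word without terminals, $a\in I$, and $O$ is a grand orbit of $g_a$. Main letters act on a configuration $\xi=(x,s)$ by
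\begin{gather*}
b\cdot\xi=(bx,s),\qquad \mu\cdot\xi=\beta\cdot(x,s')\ \text{ if }\mu(s)=(\beta,s'),\\
c_a\cdot\xi=\langle\varepsilon,a,\text{the grand orbit of }\kappa_a(\xi)\rangle,\qquad \bar c_a\cdot\xi=c_a\cdot T\xi.
\end{gather*}
Put $\val(t_s)=(\varepsilon,s)$ and $\val(p_s)=(b_s,s^+)$. For a head $z$, put
\[
\val(\beta[j]\,z)=\begin{cases}
\beta\cdot(x,s+j),&\text{if }\val(z)=(x,s),\\
\langle\beta[j]\,u,a,O\rangle,&\text{if }\val(z)=\langle u,a,O\rangle.
\end{cases}
\]

\begin{lemma}\label{lem:value}
\begin{enumerate}[\rm(1)]
\item A link joins two endless sequences with the same label, or two terminating sequences with the same value.
\item A head of value $(x,s)$ has label $\lambda(x)$. A head of value $\langle u,a,O\rangle$ has label $\lambda(u)aw$, where $w$ is at distance at most $2$ from a word of $O$.
\item A head of value $(x,s)$ is equivalent to $xt_s$. A head of value $\langle u,a,O\rangle$ is equivalent to $uc_axt_\iota$ for every $x\in\Sigma^*$ with $\lambda(x)\in O$.
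\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both ends of a $1$-link are terminating. For $q\geqslant2$, each pair in $L_q\cup P_q$ consists of two terminals, or of two non-terminals with the same label. This settles the endless case.

Now let a $q$-link join terminating sequences $u\gamma v$ and $u\gamma'v'$. If $u$ contains a terminal, the heads agree. Otherwise we may assume $u=\varepsilon$, since values are computed from the right. For $q=1$, the heads agree or are $p_s$ and $b_s[s^+]t_0$, which have the same value. For $q\geqslant2$, the head of $v$ is $xt_s$ with $x\in\Sigma^*$. The value of $v'$ is $(x,s+1)$ if $q=2$. It is $(x,s)$, with $s=0$, if $q=3$. By \eqref{eq:T}, it is $T(x,s)$ if $q=4$. In each case the equality of the values of $\gamma v$ and $\gamma'v'$ is a definition, except for the pairs $(c_a[r],\bar c_a[s])\in L_3$. For these we need $c_a\cdot(x,r)=c_a\cdot T(x,s)$, which follows from Lemma~\ref{lem:machine}(2).

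(2) Tables preserve labels, while each of $T$ and $\kappa_a$ moves a label by distance at most $1$.

(3) Continue each terminal by the constant sequence. The $2$-links give $\beta[j]xt_s\sim\beta xt_{s+j}$ for $x\in\Sigma^*$. Together with the $3$-links, this yields
\[
\mu xt_s\sim\beta xt_{s'}\ \text{ if }\mu(s)=(\beta,s'),\qquad c_axt_r\sim\bar c_axt_s\ \text{ if }(r,s)\in J_a.
\]
Also $p_s\sim b_s[s^+]t_0\sim b_st_{s^+}$. The first assertion follows by induction on the length of the head. Using it and the $4$-links, we get $\bar c_axt_s\sim c_ax't_{s'}$, where $(x',s')=T(x,s)$. Hence the class of $c_axt_s$ depends only on the component of $(x,s)$ in $G_{J_a}$. The same induction and Lemma~\ref{lem:machine} now give the second assertion.
\end{proof}

Fix a cell $\hat a$ of each label $a$. For a finite or infinite word $w$ over $A$, let $\hat w$ be the corresponding word of cells.

\section{Proof of Theorems~\ref{thm:countable} and~\ref{thm:shift}}

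Let $W$ be a set of non-empty words over $A$, called \emph{dead}. Assume that $W$ is decidable in linear space, and that every word containing a dead word is dead. Let $\Omega_W$ be the quotient of $A^\infty$ in which sequences with a common dead prefix are identified. It consists of the sequences without a dead prefix, together with one isolated point for each dead word that has no proper dead prefix.

\begin{prop}\label{prop:derived}
From a linear bounded automaton deciding $W$, one can compute a gluing system $\Sys$ such that $X(\Sys)'$ is homeomorphic to $\Omega_W$.
\end{prop}

\begin{proof}
Take $I=A$ and the programs
\[
g_a(w)=\begin{cases}w^-,& w\neq\varepsilon\text{ and }aw^-\in W,\\ w,&\text{otherwise}.\end{cases}
\]
Each grand orbit of $g_a$ contains exactly one fixed word $w_0$. The grand orbit is $\{w_0\}$ if $aw_0\notin W$, and is $w_0A^*$ if $aw_0\in W$. Form the system $\Sys$ of Section 4 with one further switch $\mu_b$ for each cell $b$, whose table is
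\[
\mu_b(0)=(b,0),\qquad \mu_b(s)=(c_{\lambda(b)},s)\quad(s\neq0).
\]
Write $X=X(\Sys)$, and let $X_\infty$ be the image in $X$ of the endless sequences.

\medskip\noindent\textbf{Step 1.} \emph{Endless sequences with the same label are equivalent under $\approx$.}

The non-terminal letters of label $a$ form a connected graph with edges from $L_2\cup L_3\cup L_4$. Indeed, $\beta[j]$ is connected to $\beta$, each switch to a cell or a gate, each cell $b$ to $c_a$ through $\mu_b$, and $\bar c_a$ to $c_a$.

Let $f$ be a continuous invariant function to a finite set. We show by downward induction on $i$ that, on endless sequences, $f$ depends on the letters after position $i$ only through their labels. This holds for large $i$. Assume it for $i$, and let $(\gamma,\gamma')\in L_q$ with $q\geqslant2$. For every $y\in A^\infty$, the sequence $u\gamma\hat y$ is linked to $u\gamma'v'$ for some endless $v'$ of label $y$. So replacing $\gamma$ by $\gamma'$ at position $i$ does not change $f$. The connectedness of the graph gives the assertion for $i-1$.

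\medskip\noindent\textbf{Step 2.} \emph{Endless sequences whose labels have a common dead prefix are equivalent under $\approx$.}

Let the labels be $ay$ and $ay'$. For large $k$, the words $y|_k$ and $y'|_k$ lie in the same grand orbit of $g_a$. By Lemma~\ref{lem:value}(3),
\[
c_a\,\widehat{y|_k}\,t_\iota^\infty\sim c_a\,\widehat{y'|_k}\,t_\iota^\infty .
\]
Letting $k\to\infty$ gives $c_a\hat y\approx c_a\widehat{y'}$, and Step 1 completes the argument.

By Steps 1 and 2, the map $y\mapsto\hat y$ induces a continuous surjection $\Omega_W\to X_\infty$.

\medskip\noindent\textbf{Step 3.} \emph{This surjection is injective, and hence a homeomorphism.}

Define the \emph{root} of a value $(x,s)$ to be $\lambda(x)$. Define the root of $\langle u,a,O\rangle$ to be $\lambda(u)aw_0$, where $w_0$ is the fixed word of $O$. Call a value \emph{large} if it is a triple with $O$ infinite, and \emph{small} otherwise. The root of a large value contains the dead word $aw_0$, so it is dead.

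For a finite or infinite word $w$, let $\cut_k(w)$ be its shortest prefix that is dead or has length $k$. If there is no such prefix, put $\cut_k(w)=*$. The functions $\cut_k$ separate the points of $\Omega_W$. Define
\[
f_k(v)=\begin{cases}\cut_k(\lambda(v)),& v\text{ endless},\\ \cut_k(\text{the root of }\val(v)),& v\text{ terminating}.\end{cases}
\]
This function is invariant by Lemma~\ref{lem:value}(1). It suffices to show that it depends only on the first $k+2$ letters of $v$.

If one of these letters is a terminal, they determine the head. Otherwise we claim that $f_k(v)=\cut_k(\lambda(v|_k))$. This is clear unless $v$ has a value $\langle u,a,O\rangle$. In that case $\lambda(v)$ has length at least $k+2$. By Lemma~\ref{lem:value}(2), it is within distance $2$ of a word $\lambda(u)aw$ with $w\in O$, so this word begins with $\lambda(v|_k)$. This word either equals the root, or extends a root that is dead. In both cases it has the same image under $\cut_k$ as the root, which proves the claim.

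\medskip\noindent\textbf{Step 4.} \emph{We have $X'=X_\infty$.}

By Lemma~\ref{lem:value}(2), only finitely many heads have a given small value. By parts (1) and (3) of that lemma, the sequences of this value therefore form a single clopen class of $\sim$. This class is an isolated point of $X$ outside $X_\infty$.

A sequence of large value $\langle u,a,O\rangle$ is equivalent to $uc_a\hat wt_\iota$ for arbitrarily long words $w\in O$. These sequences accumulate at an endless one, so their image lies in $X_\infty$. Thus $X\setminus X_\infty$ consists of isolated points. Finally, each $\hat y$ is the limit of the sequences $\widehat{y|_k}\,t_0^\infty$, which have small values. So no point of $X_\infty$ is isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Add a new letter $\diamond$ to the alphabet of $Y$, and fix a Turing machine listing the forbidden words. Declare $w$ dead if it contains $\diamond$, or if it contains a word listed during the first $|w|$ steps. This set $W$ satisfies our assumptions, and a linear bounded automaton deciding it is obtained effectively. The sequences without a dead prefix are exactly those of $Y$. Each $y\in Y$ is the limit in $\Omega_W$ of the isolated points given by the words $y|_k\diamond$. Hence $\Omega_W'$ is homeomorphic to $Y$. Now apply Propositions~\ref{prop:derived} and~\ref{prop:realize}.
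\end{proof}

We next need subshifts of prescribed rank. Fix a computable map $\nu:\N\to\N$ all of whose fibres are infinite. Let $\prec$ be a decidable linear order on a decidable, possibly empty, set $E\subset\N$. Define the effective subshift $Y_\prec\subset\{0,1\}^\infty$ by two rules:
\begin{itemize}
\item $10^i1$ may occur only if $\nu(i)\in E$;
\item $10^i10^j1$ may occur only if $\nu(j)\prec\nu(i)$.
\end{itemize}

\begin{lemma}\label{lem:rank}
If $\prec$ is a well-ordering of type $\gamma$, then $Y_\prec$ is countable and $Y_\prec^{(\gamma+1)}=\{0^\infty\}$. Otherwise $Y_\prec$ is uncountable.
\end{lemma}

\begin{proof}
Each term of an infinite descending sequence can be coded by infinitely many gap lengths. So such a sequence gives uncountably many points.

If $\prec$ is a well-ordering, every point contains finitely many $1$'s, so $Y_\prec$ is countable. Put $\rho(0^\infty)=\gamma+1$, and put $\rho(y)=\gamma$ if $y$ contains exactly one $1$. Otherwise let $10^i1$ be the last gap of $y$, and let $\rho(y)$ be the order type of the set of predecessors of $\nu(i)$.

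All points other than $y$ that agree with $y$ up to its last $1$ have smaller $\rho$. Likewise, all points other than $0^\infty$ have $\rho<\gamma+1$. On the other hand, every neighbourhood of $y$ contains points with any prescribed smaller value of $\rho$. To obtain one, add a $1$ (or, for $y=0^\infty$, possibly two) far to the right, with a suitable gap length. Transfinite induction gives $Y_\prec^{(\beta)}=\{y:\rho(y)\geqslant\beta\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Necessity is Proposition~\ref{prop:necessary}. Let $\alpha$ be a computable successor ordinal and let $m\geqslant1$. We need a fractal cube for which $\C(F)$ is countable and $\C(F)^{(\alpha)}$ has exactly $m$ points. A compact metrizable space has only countably many isolated points. So $\C(F)$ is countable as soon as $\C(F)'$ or $\C(F)''$ is.

If $\alpha=1$, take $\#A=m$ and declare every non-empty word dead. Then $\Omega_W$ has $m$ points, and Propositions~\ref{prop:derived} and~\ref{prop:realize} apply. If $\alpha=2$, apply Theorem~\ref{thm:shift} to a subshift consisting of $m$ constant sequences. If $\alpha\geqslant3$, write $\alpha=2+(\gamma+1)$, and choose a decidable well-ordering $\prec$ of type $\gamma$. The union $Y$ of $m$ copies of $Y_\prec$ over disjoint alphabets is a countable effective subshift. For the fractal cube given by Theorem~\ref{thm:shift}, the space $\C(F)^{(\alpha)}$ is homeomorphic to $Y^{(\gamma+1)}$, which has $m$ points.
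\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pi}]
The space $\C(F)$ is uncountable if and only if the tree in the proof of Proposition~\ref{prop:necessary} has a perfect subtree. This is a $\Sigma^1_1$ condition on $(N,\D)$.

Conversely, for every $\Pi^1_1$ set of integers there is a uniformly decidable sequence of linear orders $\prec_k$ such that $k$ belongs to the set exactly when $\prec_k$ is a well-ordering \cite[Chapter I]{Sacks}. Theorem~\ref{thm:shift} computes from $k$ a fractal cube $F$ with $\C(F)''$ homeomorphic to $Y_{\prec_k}$. By Lemma~\ref{lem:rank}, $\C(F)$ is countable exactly when $\prec_k$ is a well-ordering.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}

The implication (2)$\Rightarrow$(3) is clear, and (3)$\Rightarrow$(1) is Proposition~\ref{prop:necessary}. To prove (1)$\Rightarrow$(2), we use the following characterization of $\Pi$.

\begin{fact}[Pe\l czy\'nski \cite{Pel}]\label{fact:P}
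Let $X$ be a totally disconnected compact metrizable space whose isolated points are dense. If $X'$ is a Cantor set, then $X$ is homeomorphic to $\Pi$.
\end{fact}

Let $Z=[\Tr_0]$, where $\Tr_0$ is a decidable tree without leaves. We first pad the tree. Fix a Turing machine that reads a word $u$ and decides which of $u0,u1$ belong to $\Tr_0$, and let $k(u)$ be its running time. Put $\psi(\varepsilon)=\varepsilon$ and $\psi(ua)=\psi(u)0^{k(u)}a$. Let $\Tr$ be the set of prefixes of the words $\psi(u)$, $u\in\Tr_0$. This tree has no leaves, and $[\Tr]$ is homeomorphic to $Z$. It is decidable in linear space: decode $w$ from the left, running the Turing machine for at most $|w|$ steps each time.

Take $A=\{0,1\}$ and the single program
\[
g(w)=\begin{cases}w^-,& w\notin\Tr,\\ wa,& w\in\Tr,\text{ where $a$ is least with }wa\in\Tr.\end{cases}
\]
For a finite or infinite word $w$, let $R(w)$ be the leftmost branch of $\Tr$ through the longest prefix of $w$ in $\Tr$. For $w\in[\Tr]$, this means $R(w)=w$. Three properties are immediate:
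\begin{itemize}
\item $R$ is constant on each grand orbit of $g$;
\item $g^k(w)\to R(w)$ as $k\to\infty$, for every finite $w$;
\item if $w$ has length at least $k$, then $R(w)|_k$ depends only on $w|_k$.
\end{itemize}

Let $\Sys$ be the system of Section 4 with $I=\{0\}$, $g_0=g$, and no further switches. Write $c,\bar c$ for its two gates, and call the letters $c[j],\bar c[j]$ \emph{gate letters}. A head without gate letters now has a configuration as its value. Let $\Sys^*$ be obtained from $\Sys$ by adding to $P_2$ the pairs
\[
(\gamma,t_1),\qquad\gamma\text{ a gate letter}.
\]
From now on, $\sim$ and $\approx$ refer to $\Sys^*$, while values are computed in $\Sys$. Every link of $\Sys$ is a link of $\Sys^*$.

For $v\in B^\infty$, let $v^\circ$ be obtained by replacing every gate letter in a position greater than $1$ by $t_0$. The new pairs make this replacement harmless.

\begin{lemma}\label{lem:circ}
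\begin{enumerate}[\rm(1)]
\item If $v\sim v'$, then $v^\circ$ and $(v')^\circ$ are both endless with the same label, or both terminating with the same value.
\item We have $v\approx v^\circ$ for every $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v,v'$ be linked. Each $L_q$ pairs gate letters only with gate letters. If the link is made at a gate letter in a position greater than $1$, then $v^\circ$ and $(v')^\circ$ have the same head. Otherwise they are linked in $\Sys$, because the replacement turns $(\gamma,t_1)$ into $(t_0,t_1)\in P_2$, and $(\gamma,t_0)$ into $(t_0,t_0)\in P_1$. Now apply Lemma~\ref{lem:value}(1).

(2) The map $v\mapsto v^\circ$ is continuous and $\approx$ is closed. So we may assume that $v$ ends with $t_0^\infty$. Write $v=u\gamma v'$, where $\gamma$ is the last gate letter, and suppose that $u\neq\varepsilon$. We claim that $v\sim ut_0^\infty$. This is clear if $u$ contains a terminal. Otherwise let $\beta[j+1]$ be the last letter of $u$. By Lemma~\ref{lem:value}(3), $v'\sim xt_s^\infty$ for some configuration $(x,s)$. The claim then follows from
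\[
\beta[j+1]\,\gamma\,x\,t_s^\infty\sim\beta[j]\,t_1\,x\,t_{s+1}^\infty\sim\beta[j]\,t_1^\infty\sim\beta[j+1]\,t_0^\infty,
\]
where the first step uses a new pair. Repeating this argument, we reach a sequence with the same head as $v^\circ$.
\end{proof}

Let $U$ be the set of sequences beginning with a gate letter, and let $V=B^\infty\setminus U$. Both sets are clopen, and no link joins them. Their images $X_U$ and $X_V$ therefore form a clopen partition of $X(\Sys^*)$.

\begin{lemma}\label{lem:U}
$X_U$ is homeomorphic to $[\Tr]$.
\end{lemma}

\begin{proof}
Define $\Phi:U\to[\Tr]$ as follows. If $v^\circ$ is endless with label $0y$, put $\Phi(v)=R(y)$. Otherwise $v^\circ$ has a value $\langle\varepsilon,0,O\rangle$, and we put $\Phi(v)=R(w)$ for any $w\in O$. By Lemma~\ref{lem:circ}(1), $\Phi$ is invariant.

The word $\Phi(v)|_k$ depends only on the first $k+3$ letters of $v^\circ$. Indeed, if one of them is a terminal, they determine the head. Otherwise Lemma~\ref{lem:value}(2) shows that $\Phi(v)|_k=R(\lambda(v_2\cdots v_{k+1}))|_k$. So $\Phi$ is continuous, and induces a continuous map $X_U\to[\Tr]$. This map is onto, since $\Phi(c\hat y)=y$ for $y\in[\Tr]$.

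For injectivity, we show that $v\approx c\,\widehat{\Phi(v)}$ for all $v\in U$. By continuity, we may assume that $v^\circ$ is terminating, say of value $\langle\varepsilon,0,O\rangle$. Choose $w\in O$. Lemmas~\ref{lem:circ}(2) and~\ref{lem:value}(3) give
\[
v\approx v^\circ\sim c\,\widehat{g^k(w)}\,t_\iota^\infty\qquad\text{for all }k.
\]
The right-hand side converges to $c\,\widehat{R(w)}=c\,\widehat{\Phi(v)}$.
\end{proof}

\begin{lemma}\label{lem:V}
$X_V$ is homeomorphic to $\Pi$.
\end{lemma}

\begin{proof}
For $v\in V$, the sequence $v^\circ$ has no gate letters. So it is endless, or its value is a configuration. Each configuration is the value of only finitely many heads. By Lemmas~\ref{lem:value} and~\ref{lem:circ}, the sequences $v\in V$ for which $v^\circ$ has a given value therefore form a clopen class of $\approx$. These classes are isolated points, and they are dense in $X_V$.

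The remaining points are the images of the endless sequences without gate letters, and form a non-empty closed set. The first $k$ letters of $\lambda(v^\circ)$, or the whole label if it is shorter, give a continuous invariant function on $V$. So two such endless sequences with different labels have different images. Each of them is a limit of others with different labels. Hence the remaining points form a Cantor set, and Fact~\ref{fact:P} applies.
\end{proof}

By Lemmas~\ref{lem:U} and~\ref{lem:V}, $X(\Sys^*)$ is homeomorphic to $Z\sqcup\Pi$. Proposition~\ref{prop:realize} completes the proof of Theorem~\ref{thm:local}.\qed

\section{Further remarks}

\begin{remark}
The summand $\Pi$ cannot be omitted from Theorem~\ref{thm:local}. The space $\omega^\omega+1$ is clopen in $\omega^{\omega+1}+1$. By Theorem~\ref{thm:countable}, it is therefore the space of components of a clopen piece of a fractal cube. By the same theorem, it is not the space of components of a whole fractal cube in any dimension.
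\end{remark}

\begin{remark}
The restrictions in Proposition~\ref{prop:necessary} hold in every dimension, and our examples lie in $\R^3$. So passing from $\R^3$ to a higher dimension produces no new countably infinite spaces $\C(F)$, and no new clopen subspaces of the spaces $\C(F)$.
\end{remark}

By Fact~\ref{fact:P}, $\Pi\sqcup\Pi$ is homeomorphic to $\Pi$. Thus a space containing a clopen copy of $\Pi$ occurs as $\C(F)$ if and only if it is a computable Stone space. We have not obtained an exact criterion for uncountable spaces without such a copy. The proof of Proposition~\ref{prop:necessary} suggests the following one.

\begin{question}
Let $\Tr$ be a decidable tree without leaves. Suppose that $[\Tr]$ is the union of its images under finitely many computable self-maps, which contract in the sense of Fact~\ref{fact:N}. Is $[\Tr]$ homeomorphic to the space of components of a fractal cube in $\R^3$?
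\end{question}

\end{document}
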